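\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sp{\mathbb{S}}
\newcommand\D{\mathcal{D}}
\newcommand\Ha{\mathcal{H}}
\newcommand\kk{\mathfrak{k}}
\newcommand\one{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Strichartz estimates for anyons]{Strichartz estimates in Aharonov--Bohm magnetic fields: the many-anyon case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strichartz estimates; anyons; Aharonov--Bohm potential; Hankel transform}
\subjclass[2020]{35Q40, 35Q41, 42B37, 81V27}

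\begin{abstract}
We prove global in time Strichartz estimates for $N$ anyons in the plane, for every $N$ and every statistics parameter $\alpha$. The Friedrichs extension of the Hamiltonian satisfies all the Strichartz estimates of the free flow, double endpoint included, and a uniform Sobolev inequality. For a second scale invariant extension, which is singular at collisions, we determine exactly which non-endpoint estimates hold. When $0<\alpha<2/N$, they are those with spatial exponent $q<4/(N\alpha)$. The results are proved for Aharonov--Bohm fields carried by any finite family of complex hyperplanes through the origin.
\end{abstract}

\maketitle

\section{Introduction}

We investigate the dynamics of $N\ge2$ particles in the plane, each carrying an Aharonov--Bohm solenoid \cite{AB59} that acts on all the others. These are the \emph{anyons} of \cite{LM,Wil}. Their wave function solves
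\begin{equation}\label{eq:schr}
\begin{cases}
i\partial_tu=Hu,\qquad u(t,x):\R_t\times\R^{2N}_x\to\C,\\
u(0,x)=f(x),
\end{cases}
\end{equation}
where, formally,
\begin{equation}\label{op:anyon}
H=\sum_{j=1}^N\Bigl(-i\nabla_{x_j}-\alpha\sum_{k\ne j}\frac{(x_j-x_k)^\perp}{|x_j-x_k|^2}\Bigr)^2,\qquad x_j\in\R^2 .
\end{equation}
Up to gauge only the class of $\alpha$ modulo $\Z$ matters, so we take $\alpha\in(0,1)$. Identical particles correspond to symmetric $u$, but our estimates need no symmetry.

The proof works in a larger class of operators. Identify $\R^{2N}$ with $\C^N$. Let $\ell_1,\dots,\ell_m$ be nonzero, pairwise nonproportional complex linear forms, let $\alpha_j\in(0,1)$, and put
\begin{equation}\label{AB}
\Sigma=\bigcup_j\ker\ell_j,\qquad A=\sum_j\alpha_j\nabla\arg\ell_j,\qquad w=\prod_j|\ell_j|^{-\alpha_j}.
\end{equation}
We consider $(-i\nabla-A)^2$ on $\C^N\setminus\Sigma$. The forms $z_j-z_k$, $j<k$, give \eqref{op:anyon}. Other choices describe particles with different masses and couplings, possibly in the presence of a solenoid fixed at the origin.

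For $N=2$, removing the centre of mass turns \eqref{op:anyon} into the Hamiltonian of one solenoid, which is explicitly solvable. Its $L^1\to L^\infty$ decay was proved by Fanelli, Felli, Fontelos and Primo \cite{FFFP}. The corresponding Dirac equation is studied by Cacciafesta, D'Ancona, Yin and Zhang in \cite{CDYZ1,CDYZ2}. Recently, Yang and Zhang \cite{YZ} obtained global Strichartz estimates for one particle moving among several fixed solenoids.

For $N\ge3$ the problem is no longer explicitly solvable, and to our knowledge Strichartz estimates have remained open. The potential $A$ is scaling critical, it does not decay along $\Sigma$, and $|A|^2$ is not locally integrable. This excludes the perturbative theory of magnetic potentials \cite{EGS,DFVV} and of small many-body interactions \cite{Hong}. The results for inverse square potentials and metric cones \cite{BPST,ZZ} concern an isolated singularity, whereas here the angular operator is itself singular along intersecting submanifolds.

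\medskip
To state our results we must specify the behaviour of $u$ at collisions.

\begin{definition}\label{defSA}
Let $\D$ be one of the first order operators
\[
\D^{\rm F}u=(\nabla-iA)u,\qquad \D^{\rm S}u=\bigl(2w\,\partial_{\bar z_k}(u/w)\bigr)_{k=1}^N .
\]
Let $Q(u)=\|\D u\|_{L^2}^2$, on the domain $D(Q)$ of all $u\in L^2(\C^N)$ such that $\D u\in L^2$ in the sense of distributions on $\C^N\setminus\Sigma$. The self-adjoint operators of these two closed forms are denoted by $H^{\rm F}$ and $H^{\rm S}$.
\end{definition}

Both operators extend $(-i\nabla-A)^2$ and are homogeneous of degree $-2$. The first is the Friedrichs extension. The second, which we call the \emph{singular extension}, allows the behaviour $|\ell_j|^{-\alpha_j}$ at $\ker\ell_j$. It is a many-body version of the Pauli operator of \cite{EV} and of the critical attractive contact interaction of \cite{BL}.

A pair $(p,q)\in[2,\infty]^2$ is \emph{admissible} if $1/p=N(1/2-1/q)$. The \emph{endpoint} is $(2,q_e)$, where $q_e=2N/(N-1)$. Constants may depend on $N$, on the data in \eqref{AB} and on the exponents.

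\begin{theorem}[Strichartz estimates for the Friedrichs extension]\label{thm:F}
Let $N\ge2$ and $H=H^{\rm F}$. For all admissible pairs $(p,q)$ and $(\tilde p,\tilde q)$, endpoints included,
\begin{align}
\|e^{-itH}f\|_{L^p(\R;L^q(\C^N))}&\le C\|f\|_{L^2(\C^N)},\label{est:hom}\\
\Bigl\|\int_0^te^{-i(t-s)H}F(s)\,ds\Bigr\|_{L^p(\R;L^q(\C^N))}&\le C\|F\|_{L^{\tilde p'}(\R;L^{\tilde q'}(\C^N))}.\label{est:inh}
\end{align}
Moreover,
\begin{equation}\label{est:res}
\sup_{\zeta\in\C\setminus\R}\|(H-\zeta)^{-1}\|_{L^{q_e'}\to L^{q_e}}<\infty .
\end{equation}
\end{theorem}

The singular extension may lose part of this range. The loss is governed by the following condition on the weight $w$:
\begin{equation}\label{Iq}
\begin{gathered}
\text{for every $x_0\in\C^N$ and every holomorphic germ $g$ at $x_0$,}\\
gw\in L^2\text{ near }x_0\quad\Longrightarrow\quad gw\in L^q\text{ near }x_0 .
\end{gathered}\tag{$I_q$}
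\end{equation}

\begin{theorem}[Sharp Strichartz estimates for the singular extension]\label{thm:S}
Let $N\ge2$, $H=H^{\rm S}$, and let $(p,q)$ be admissible with $p>2$. Then \eqref{est:hom} holds if and only if \eqref{Iq} holds.

In particular, for the anyon Hamiltonian \eqref{op:anyon} with $0<\alpha<2/N$, estimate \eqref{est:hom} holds if and only if
\begin{equation}\label{q-alp}
q<\frac4{N\alpha}.
\end{equation}
\end{theorem}

\begin{remark}
For $N=2$ and $\alpha\le1/2$, the bound \eqref{q-alp} is the ceiling $q(\alpha)=2/\alpha$ found in \cite{CDYZ2} for the Dirac equation. For larger $N$ it comes from the simultaneous collision of all the particles. No non-endpoint estimate is lost when $\alpha\le2(N-1)/N^2$, while the range shrinks to $q=2$ as $\alpha\uparrow2/N$.
\end{remark}

\begin{remark}
We do not prove an $L^1\to L^\infty$ estimate for $H^{\rm F}$ when $N\ge3$. We also do not treat the endpoint $p=2$ for $H^{\rm S}$.
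\end{remark}

Our starting point is the method of \cite{CDYZ1,CDYZ2}. One expands in partial waves, diagonalizes each of them by a Hankel transform, and separates a \emph{regular sector} of Friedrichs type from a \emph{singular sector}, where Bessel functions of negative order appear. The singular sector is estimated from its kernel, and its local integrability sets the range of exponents.

In the present problem the angular eigenfunctions are not known. Two facts make up for this. First, those of the singular sector are holomorphic up to the factor $w$, which leads to \eqref{Iq}. Second, on the regular sector the Hankel transform gives a smoothing identity that gains half an angular derivative, whatever the angular spectrum is. This gain is exactly what is needed to localize the solution in cones. In each cone some of the solenoids are pure gauge, and we can argue by induction.

Several other ideas are borrowed. The smoothing computation is that of \cite{BPST}, and the passage from smoothing to Strichartz estimates follows \cite{RS}. Localization in cones is classical in many-body scattering; see \cite{BFHM} for a related reduction on polygons. At the endpoint we need a retarded estimate in the spirit of \cite{IK}. We prove it with the incoming and outgoing operators of Perry \cite{Perry}; compare the microlocal splitting in \cite{HZ}.

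\medskip
{\bf Plan of the paper.}
Section~\ref{sec:pre} contains the partial wave decomposition and the angular localization. In Section~\ref{sec:loc} we prove a dispersive estimate in the singular sector and a localized Duhamel formula in the regular sector. In Section~\ref{sec:str} we carry out the induction, first away from the endpoint and then at the endpoint.

\section{Self-adjoint extensions, partial waves and Hankel transform}\label{sec:pre}

Unless otherwise stated, $H$ is either of the two operators in Definition~\ref{defSA}, and $U(t)=e^{-itH}$. For $J\subset\{1,\dots,m\}$, a subscript $J$ marks the objects built in the same way from $(\ell_j,\alpha_j)_{j\in J}$. The \emph{rank} of a family is the dimension of the span of its linear forms. Scalar products are linear in the first argument.

\subsection{Self-adjoint extensions}

The components of $\D^{\rm S}$ are $\D^{\rm F}_{\operatorname{Re}z_k}+i\D^{\rm F}_{\operatorname{Im}z_k}$. Since $A$ is locally a gradient outside $\Sigma$, both choices give $\D^*\D=(-i\nabla-A)^2$ there, and $D(Q)\subset H^1_{\rm loc}(\C^N\setminus\Sigma)$.

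For $\D=\D^{\rm F}$, the space $C_c^\infty(\C^N\setminus\Sigma)$ is a form core. Indeed, bounded compactly supported elements are dense by truncation, and $\Sigma$ can then be cut out because it has zero capacity; see also \cite{LS}. Thus $H^{\rm F}$ is the Friedrichs extension, and it obeys the diamagnetic inequality $|e^{-tH^{\rm F}}f|\le e^{t\Delta}|f|$. The same facts hold for the induced magnetic Laplacian on a sphere centred at the origin.

\begin{lemma}\label{lem:sob}
If \eqref{est:hom} holds for an admissible pair with $2<p<\infty$, then $D(Q)\subset L^q(\C^N)$ continuously.
\end{lemma}

\begin{proof}
Let $f$ have spectral support in $[0,\lambda^2]$. The Sobolev inequality in the time variable gives
\[
\|f\|_{L^q}\lesssim\|U(t)f\|_{L^pL^q}^{1-1/p}\|U(t)Hf\|_{L^pL^q}^{1/p}\lesssim\lambda^{2/p}\|f\|_{L^2}.
\]
Since $2/p<1$, we can sum over dyadic $\lambda\ge1$.
\end{proof}

\subsection{Partial waves and the Hankel transform}

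Let $d\ge1$ be the rank. After a unitary change of variables, $\C^N=\C^d\times\C^{N-d}$ with coordinates $(z,z')$, and the $\ell_j$ depend only on $z$. Then
\[
H=K-\Delta',
\]
where $\Delta'$ is the Laplacian in $z'$ and $K$ is the operator of the same form on $\C^d$. We denote that form by $\kk$. Write $z=r\omega$ with $\omega\in\Sp=\Sp^{2d-1}$. When $d\ge2$, everything in this subsection also applies to any subfamily $J$, in the same coordinates. This includes $J=\emptyset$, because removing the origin does not change the free form domain.

Let $\partial_\vartheta$ generate the rotations $z\mapsto e^{i\vartheta}z$, and set
\[
M=0\quad\text{if }H=H^{\rm F},\qquad M=-i\partial_\vartheta-\sum_j\alpha_j\quad\text{if }H=H^{\rm S}.
\]
We have $A\cdot z=0$ and $2\sum_k\bar z_k\partial_{\bar z_k}=r\partial_r+i\partial_\vartheta$. Hence, in both cases, splitting $\D u$ into its component along $\omega$ and the orthogonal part gives
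\begin{equation}\label{eq:polar0}
|\D u|^2=|(\partial_r-M/r)u|^2+r^{-2}|\D_{\Sp}u|^2\qquad\text{on }\C^d\setminus\Sigma ,
\end{equation}
where $\D_\Sp$ is a first order operator on $\Sp\setminus\Sigma$. Let $\Box\ge0$ be the operator of the form $\|\D_\Sp\phi\|^2_{L^2(\Sp)}$ on its maximal domain. The form is invariant under the above rotations, so $\Box$ commutes with $M$. Put
\[
\Lambda=\bigl((M+d-1)^2+\Box\bigr)^{1/2}.
\]
Suppose that $u,v\in D(\kk)$ and $u/r,v/r\in L^2$. Expanding \eqref{eq:polar0} on each eigenspace of $M$ and integrating the cross term by parts, we find that $\partial_ru$ and $\Lambda u/r$ are in $L^2$, and that
\begin{equation}\label{eq:polar}
\kk(u,v)=\int_0^\infty\Bigl(\langle\partial_ru,\partial_rv\rangle_\Sp+\frac{\langle\Lambda u,\Lambda v\rangle_\Sp-(d-1)^2\langle u,v\rangle_\Sp}{r^2}\Bigr)r^{2d-1}dr .
\end{equation}

For $\nu>-1$ the Hankel transform
\[
\Ha_\nu h(\rho)=\int_0^\infty J_\nu(r\rho)h(r)\,r\,dr
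\]
is a unitary involution of $L^2(r\,dr)$. We use the following facts from \cite{BDG}. The operator $\Ha_\nu\rho^2\Ha_\nu$ extends the Bessel operator $-\partial_r^2-r^{-1}\partial_r+\nu^2r^{-2}$ on $C_c^\infty(0,\infty)$. It is the Friedrichs extension if $\nu\ge0$, and the only self-adjoint extension if $\nu\ge1$. If $|\nu|<1$, it is the only self-adjoint extension whose domain contains a function equal to $r^\nu$ near $0$.

\begin{lemma}\label{lem:radial}
Let $M\phi=\mu\phi$ and $\Box\phi=b\phi$, and put $\kappa=\mu+d-1$. On functions $u=r^{1-d}h(r)\phi(\omega)$, the operator $K$ acts on $h$ as $\Ha_\nu\rho^2\Ha_\nu$, where
\begin{enumerate}
\item[(i)] $\nu=\kappa$, if $b=0$ and $-1<\kappa\le0$;
\item[(ii)] $\nu=(\kappa^2+b)^{1/2}>0$ otherwise. In this case $\kk(u)\ge\nu^2\|u/r\|_{L^2}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:polar0} the form reduces to
\[
\int_0^\infty\bigl(|h'-\kappa h/r|^2+b|h/r|^2\bigr)\,r\,dr
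\]
on its maximal domain. Its operator extends the Bessel operator with $\nu^2=\kappa^2+b$. If $b>0$, then $h/r\in L^2(r\,dr)$ on the form domain, so $C_c^\infty(0,\infty)$ is a form core and we have the Friedrichs extension. If $b=0$ and $|\kappa|\ge1$, the extension is unique. If $b=0$ and $|\kappa|<1$, a smooth truncation of $r^\kappa$ lies in the operator domain, because $\partial_r-\kappa/r$ maps it into $C_c^\infty(0,\infty)$. The inequality in (ii) is clear for the Friedrichs form $\int(|h'|^2+\nu^2|h/r|^2)\,r\,dr$.
\end{proof}

Suppose that $\Lambda$ has compact resolvent. This is evident for $d=1$, and it will follow from Lemma~\ref{lem:discrete} for $d\ge2$. Then $L^2(\Sp)$ has an orthonormal basis of joint eigenfunctions of $M$ and $\Box$. Let $P_0$ be the orthogonal projection onto the finitely many modes of type (i), and let $P_\perp=I-P_0$. We let these projections act on $L^2(\C^N)$ through the variable $\omega$, and call their ranges the \emph{singular} and the \emph{regular sector}. They commute with $H$. On the regular sector $\Lambda\ge c>0$, and $u/r\in L^2$ for all $u\in D(Q)$ in that sector. For $H^{\rm F}$ we have $P_0=0$, and $\Lambda\ge1$ when $d\ge2$.

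\begin{lemma}\label{lem:holo}
Let $H=H^{\rm S}$ and let $\phi$ be a mode of type {\rm(i)}. Then $-d<\mu\le1-d$, and $r^\mu\phi=gw\in L^2_{\rm loc}(\C^d)$ for a homogeneous holomorphic polynomial $g$.
\end{lemma}

\begin{proof}
The bounds on $\mu$ restate $-1<\kappa\le0$, and they give $r^\mu\phi\in L^2_{\rm loc}$. By \eqref{eq:polar0}, $\D(r^\mu\phi)=0$, so $g=r^\mu\phi/w$ is holomorphic outside $\Sigma$ and the origin. As $1/w$ is locally bounded, $g\in L^2_{\rm loc}$, and therefore $g$ extends to an entire function. Being homogeneous, it is a polynomial.
\end{proof}

\subsection{Angular localization}

Let $d\ge2$. For $\omega_0\in\Sp$ put
\[
J=J(\omega_0)=\{j:\ell_j(\omega_0)=0\}.
\]
This family has rank at most $d-1$. On a small cap around $\omega_0$ the other forms do not vanish, and $\psi=\sum_{j\notin J}\alpha_j\arg\ell_j$ has a smooth branch. Choose a cutoff supported in this cap and equal to $1$ near $\omega_0$, of the special form
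\begin{equation}\label{eq:chi}
\chi(\omega)=\eta(\operatorname{Re}\langle\omega,\omega_0\rangle),\qquad\eta\in C^\infty(\R;\R).
\end{equation}
Set $a=\chi e^{-i\psi}$, and regard $\chi,\psi,a$ as functions of $z$, homogeneous of degree zero. On the cone over the cap $A=A_J+\nabla\psi$, whence
\begin{equation}\label{eq:gauge}
\D_J(au)=a\D u+e^{-i\psi}u\,\D_\emptyset\chi,\qquad|\D_\emptyset\chi|\lesssim1/r .
\end{equation}
Thus $au\in D(Q_J)$ whenever $u\in D(Q)$ and $u/r\in L^2$. In the same way $\bar av\in D(Q)$ whenever $v\in D(Q_J)$ and $v/r\in L^2$. Applying this to products and using \eqref{eq:polar}, we see that $a$ maps $D(\Lambda)$ boundedly into $D(\Lambda_J)$, and $\bar a$ maps $D(\Lambda_J)$ boundedly into $D(\Lambda)$.

\begin{lemma}[Commutator estimate]\label{lem:comm}
For $\phi\in D(\Lambda)$ and $\phi'\in D(\Lambda_J)$, let
\[
c(\phi,\phi')=\langle\Lambda_J(a\phi),\Lambda_J\phi'\rangle_\Sp-\langle\Lambda\phi,\Lambda(\bar a\phi')\rangle_\Sp .
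\]
Then
\[
|c(\phi,\phi')|\lesssim\|(1+\Lambda)^{1/2}\phi\|_{L^2(\Sp)}\|(1+\Lambda_J)^{1/2}\phi'\|_{L^2(\Sp)}.
\]
\end{lemma}

\begin{proof}
We first show that, for $u,v\in D(\kk_J)$ supported in $1\le r\le2$,
\begin{equation}\label{eq:comm}
|\kk_J(\chi u,v)-\kk_J(u,\chi v)|\lesssim(\kk_J(u)+\|u\|^2)^{1/2}\|v\|,
\end{equation}
with norms in $L^2(\C^d)$. By the Leibniz rule the difference on the left is $\langle u,Yv\rangle-\langle Yu,v\rangle$, where $Y=\overline{\D_\emptyset\chi}\cdot\D_J$. Because of \eqref{eq:chi}, $\nabla\chi=\beta_1\omega_0+\beta_2z$, with $\beta_1,\beta_2$ real and smooth for $z\ne0$. The forms $\ell_j$, $j\in J$, vanish on $\C\omega_0$. Hence
\[
Y=\begin{cases}
\beta_1\partial_{\omega_0}+\beta_2\,r\partial_r,&H=H^{\rm F},\\
\beta_1(\partial_{\omega_0}+i\partial_{i\omega_0})+\beta_2(r\partial_r-M_J),&H=H^{\rm S},
\end{cases}
\]
where $\partial_{\omega_0}$ and $\partial_{i\omega_0}$ are real directional derivatives.

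We claim that each real vector field $X$ occurring here satisfies
\[
\|Xu\|^2\lesssim\kk_J(u)+\|u\|^2 .
\]
For $H^{\rm F}$ this is immediate, since $A_J\cdot\omega_0=A_J\cdot z=0$. For $H^{\rm S}$, the right side controls $(\partial_{\omega_0}+i\partial_{i\omega_0})u$ and $(r\partial_r+i\partial_\vartheta)u$. These are the Cauchy--Riemann operators on the complex lines parallel to $\omega_0$ and on the complex lines through $0$, respectively. Almost every such line misses $\Sigma_J\setminus\{0\}$, and the restriction of $u$ to it is a compactly supported $H^1$ function. On each line the $L^2$ norm of the Cauchy--Riemann operator controls that of the gradient, which proves the claim.

In both cases we may integrate by parts on the same lines. This gives $\langle u,Yv\rangle=\langle Y^*u,v\rangle$, where the formal adjoint $Y^*$ involves the same vector fields, with smooth coefficients. Now \eqref{eq:comm} follows from the claim. By antisymmetry it also holds with $u$ and $v$ interchanged on the right.

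Fix a real $h\in C_c^\infty(1,2)$ with $\int h^2r^{2d-3}dr=1$. Let $\tilde a=\tilde\chi e^{-i\psi}$, where $\tilde\chi$ is a smooth cutoff supported in the cap and equal to $1$ near $\operatorname{supp}\chi$. By \eqref{eq:polar} and \eqref{eq:gauge},
\[
c(\phi,\phi')=\kk_J(ah\phi,h\phi')-\kk(h\phi,\bar ah\phi')=\kk_J(\chi u,v)-\kk_J(u,\chi v),
\]
with $u=\tilde ah\phi$ and $v=h\phi'$. Therefore $c$ is bounded on $D(\Lambda)\times L^2(\Sp)$ and on $L^2(\Sp)\times D(\Lambda_J)$. Complex interpolation concludes the proof.
\end{proof}

By compactness of $\Sp$ we can fix finitely many such functions $a_i$, with associated families $J_i$, for which
\begin{equation}\label{eq:cover}
\sum_i|a_i|\ge1\qquad\text{on }\Sp .
\end{equation}

\begin{lemma}\label{lem:discrete}
Let $d\ge2$, and assume that $D(Q_{J_i})\subset L^q(\C^N)$ continuously, for some $q>2$ and all $i$. Then $\Lambda$ and all the $\Lambda_{J_i}$ have compact resolvent. Moreover, the singular sector of each $H_{J_i}$, relative to the polar coordinates of $\C^d$, is trivial.
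\end{lemma}

\begin{proof}
Write $J=J_i$. Multiplying $\phi\in D(\Lambda_J)$ by fixed bump functions of $r$ and $z'$, we get $D(\Lambda_J)\subset L^q(\Sp)$. By \eqref{eq:cover}, also $D(\Lambda)\subset L^q(\Sp)$. A bounded set in any of these domains is thus uniformly square integrable and bounded in $H^1_{\rm loc}(\Sp\setminus\Sigma)$. It is relatively compact in $L^2(\Sp)$ by Rellich's theorem.

For the last assertion we may assume $H=H^{\rm S}$. By Lemma~\ref{lem:holo}, a singular mode of $H_J$ gives a nonzero function $gw_J\in L^2_{\rm loc}(\C^d)$, homogeneous of degree $\mu\le1-d$. Write $z=y+\xi\omega_0$, with $y\in\omega_0^\perp\simeq\C^{d-1}$ and $\xi\in\C$, and expand $g=\sum_kg_k(y)\xi^k$. The weight $w_J$ depends only on $y$, and the powers $\xi^k$ are orthogonal on discs. So each $g_kw_J$ is in $L^2_{\rm loc}(\C^{d-1})$. Its degree is $\mu-k\le-(d-1)$, which forces $g_k=0$ for every $k$, a contradiction.
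\end{proof}

\section{Localized estimates}\label{sec:loc}

In this section we assume that $\Lambda$ has compact resolvent.

\subsection{The singular sector}

\begin{proposition}[Dispersive estimate]\label{prop:sing}
Let $H=H^{\rm S}$ and $2\le q<\infty$, and assume \eqref{Iq}. Then
\begin{equation}\label{est:disq}
\|U(t)P_0f\|_{L^q}\lesssim|t|^{-2N(1/2-1/q)}\|f\|_{L^{q'}},\qquad t\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi$ be one of the finitely many singular modes. By Lemma~\ref{lem:holo} and \eqref{Iq} at the origin, $r^\mu\phi\in L^q_{\rm loc}(\C^d)$. This means that
\begin{equation}\label{eq:modeq}
\phi\in L^q(\Sp),\qquad\mu+2d/q>0 .
\end{equation}
In particular the projection onto $\phi$ maps $L^{q'}(\Sp)$ into $L^q(\Sp)$.

By Weber's second exponential integral \cite[\S13.31]{Watson}, the kernel of $e^{-itK}$ on this mode, with respect to $s^{2d-1}ds$, is a unimodular constant times
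\[
|2t|^{-d}e^{i(r^2+s^2)/4t}\,k\Bigl(\frac{rs}{2|t|}\Bigr),\qquad k(y)=y^{1-d}J_\kappa(y).
\]
Let $T$ be the operator with kernel $k(rs)$. It is unitary on $L^2(r^{2d-1}dr)$. Split $T=T_0+T_1$ according to $rs\le1$ or $rs>1$. We have $|k(y)|\lesssim y^\mu$ for $y\le1$, and $|k(y)|\lesssim1$ for $y>1$.

For $2\le\varrho\le q$,
\[
r^{2d/\varrho}|T_0g(r)|\lesssim\int_{rs\le1}(rs)^{\mu+2d/\varrho}\,s^{2d/\varrho'}|g(s)|\,\frac{ds}s .
\]
By \eqref{eq:modeq}, the function $y^{\mu+2d/\varrho}\one_{y\le1}$ is in $L^{\varrho/2}(dy/y)$. Young's inequality on the multiplicative group shows that $T_0:L^{\varrho'}\to L^\varrho$. Taking $\varrho=2$, we see that $T_1=T-T_0$ is bounded on $L^2$. It also maps $L^1$ into $L^\infty$, hence $L^{q'}$ into $L^q$.

Thus $T:L^{q'}\to L^q$, and by scaling $e^{-itK}P_0$ has $L^{q'}\to L^q$ norm $O(|t|^{-2d(1/2-1/q)})$. We combine this with the decay of $e^{it\Delta'}$, using Minkowski's inequality, and obtain \eqref{est:disq}.
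\end{proof}

\subsection{The regular sector}

Put $B=r^{-1}\Lambda^{1/2}$.

\begin{proposition}[Angular smoothing]\label{prop:smooth}
For every $f\in L^2(\C^N)$,
\begin{equation}\label{eq:smooth}
\|BU(t)P_\perp f\|_{L^2(\R;L^2)}^2=\frac\pi2\|P_\perp f\|_{L^2}^2 .
\end{equation}
\end{proposition}

\begin{proof}
The unitary group $e^{it\Delta'}$ commutes with $B$ and can be dropped. On a regular mode, $\Lambda$ is multiplication by the order $\nu>0$. Plancherel's theorem in $t$ gives
\[
\int_\R\Bigl|\int_0^\infty e^{-it\rho^2}J_\nu(r\rho)g(\rho)\rho\,d\rho\Bigr|^2dt=\pi\int_0^\infty J_\nu(r\rho)^2|g(\rho)|^2\rho\,d\rho .
\]
We integrate against $\nu r^{-2}\,r\,dr$, use $\int_0^\infty J_\nu(y)^2dy/y=1/(2\nu)$, and sum over the modes.
\end{proof}

By duality, $\int_IU(-s)B^*G(s)\,ds$ is a well defined element of $L^2$, of norm $O(\|G\|_{L^2L^2})$, for every interval $I$ and every $G\in L^2L^2$ with values in the regular sector. Integrals containing $B^*$ are understood in this sense.

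\begin{proposition}[Localized Duhamel formula]\label{prop:duh}
Under the assumptions of Lemma~\ref{lem:discrete}, let $(a,J)$ be one of the pairs $(a_i,J_i)$. There is a bounded operator $\mathcal C$ on $L^2(\Sp)$ such that, for all $f=P_\perp f$,
\begin{equation}\label{eq:duh}
aU(t)f=U_J(t)af+i\int_0^tU_J(t-s)B_J^*\,\mathcal CBU(s)f\,ds .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:discrete}, $\Lambda_J\ge c>0$, and $\Lambda\ge c>0$ on the regular modes. Lemma~\ref{lem:comm} therefore yields a bounded $\mathcal C$ with
\[
c(\phi,\phi')=\langle\mathcal C\Lambda^{1/2}\phi,\Lambda_J^{1/2}\phi'\rangle_\Sp\qquad\text{for }\phi=P_\perp\phi .
\]
Let $f=P_\perp f\in D(H)$ and $f'\in D(H_J)$. Put $u=U(t)f$ and $v=U_J(t)f'$. Both functions lie in regular sectors, so $u/r$ and $v/r$ are in $L^2$. Hence $au\in D(Q_J)$ and $\bar av\in D(Q)$, and
\[
\frac d{dt}\langle au,v\rangle=i\bigl(Q_J(au,v)-Q(u,\bar av)\bigr)=i\langle\mathcal CBu,B_Jv\rangle .
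\]
In the last step we used \eqref{eq:polar}. The derivatives in $r$ and $z'$ cancel, because $a$ depends only on $\omega$. Integration in time gives \eqref{eq:duh}. It extends to all $f=P_\perp f$ by \eqref{eq:smooth} for $H$ and $H_J$.
\end{proof}

\section{Strichartz estimates}\label{sec:str}

We use the Christ--Kiselev lemma \cite{CK} in the following form. If an integral operator in time, with operator valued kernel, is bounded from $L^{p_1}$ to $L^{p_2}$ and $p_1<p_2$, then so are its truncations to $s<t$ and to $s>t$.

\subsection{Non-endpoint estimates: proof of Theorem \ref{thm:S}}\label{sub:non}

The pair $(\infty,2)$ is trivial, so we fix an admissible pair with $2<p<\infty$. We prove \eqref{est:hom} for $H^{\rm F}$, and for $H^{\rm S}$ under \eqref{Iq}, by induction on the rank $d$. The dimension $N$ is kept fixed. Rank zero is the free case.

\smallskip\noindent
\emph{1). Rank one.} For the planar Friedrichs operator with one solenoid, \cite{FFFP} gives $\|e^{-itK}\|_{L^1\to L^\infty}\lesssim|t|^{-1}$. Hence
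\[
\|e^{-itH^{\rm F}}\|_{L^1\to L^\infty}\lesssim|t|^{-N}.
\]
Since $N>1$, the Keel--Tao theorem \cite{KT} yields \eqref{est:hom} and the retarded estimates for all admissible pairs, endpoints included.

By Lemma~\ref{lem:radial}, on the mode $e^{ik\vartheta}$ both extensions have order $|k-\alpha_1|$, except that $H^{\rm S}$ has order $-\alpha_1$ when $k=0$. So $e^{-itH^{\rm S}}P_\perp=e^{-itH^{\rm F}}P_\perp$, where $P_\perp$ removes the mode $k=0$. On the singular sector, \eqref{est:disq} gives the decay $|t|^{-2/p}$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality then show that
\begin{equation}\label{eq:strP0}
\|U(t)P_0f\|_{L^pL^q}\lesssim\|f\|_{L^2}.
\end{equation}

\smallskip\noindent
\emph{2). The inductive step.} Let $d\ge2$. We first check that \eqref{Iq} passes from $w$ to $w_J$, where $J=J(\omega_0)$. Given $x_0\in\C^N$, consider the affine map $x\mapsto(\omega_0,0)+\varepsilon x$. It multiplies $w_J$ by a constant. For small $\varepsilon>0$ it sends $x_0$ to a point near which $w\simeq w_J$. This proves the claim.

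By induction, \eqref{est:hom} holds for all the $H_{J_i}$. By Lemma~\ref{lem:sob}, the assumptions of Lemma~\ref{lem:discrete} are satisfied, so Section~\ref{sec:loc} applies. The singular sector obeys \eqref{eq:strP0}, exactly as in rank one.

Let now $f=P_\perp f$ and $(a,J)=(a_i,J_i)$. The inductive hypothesis and the dual of \eqref{eq:smooth} for $H_J$ give
\[
\Bigl\|\int_\R U_J(t-s)B_J^*G(s)\,ds\Bigr\|_{L^pL^q}\lesssim\|G\|_{L^2L^2}.
\]
As $p>2$, the same bound holds for the integral over $(0,t)$. We take $G=\mathcal CBU(s)f$, whose norm is $O(\|f\|_{L^2})$ by \eqref{eq:smooth}. Then \eqref{eq:duh} gives
\[
\|a_iU(t)f\|_{L^pL^q}\lesssim\|f\|_{L^2}.
\]
Summing over $i$ and using \eqref{eq:cover} completes the induction.

\smallskip\noindent
\emph{3). Necessity of \eqref{Iq}.} Assume \eqref{est:hom} for $H^{\rm S}$. Let $g$ be holomorphic near $x_0$, with $gw\in L^2$ there. If $\eta$ is a cutoff with small support, equal to $1$ near $x_0$, then
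\[
\D^{\rm S}(\eta gw)=2gw\,(\partial_{\bar z_k}\eta)_k\in L^2 .
\]
Thus $\eta gw\in D(Q)$, and $\eta gw\in L^q$ by Lemma~\ref{lem:sob}.

\smallskip\noindent
\emph{4). The anyon Hamiltonian.} Here $w=\prod_{j<k}|z_j-z_k|^{-\alpha}$. By the arithmetic--geometric mean inequality,
\[
w^q\le\frac1N\sum_j\prod_{k\ne j}|z_j-z_k|^{-q\alpha N/2}.
\]
The right side is locally integrable if $q\alpha N<4$. Conversely, $w^q$ is homogeneous of degree $-q\alpha N(N-1)/2$ in $2(N-1)$ real relative variables, so it is not integrable near $0$ if $q\alpha N\ge4$. When $\alpha<2/N$ we thus have $w\in L^2_{\rm loc}$. Condition \eqref{Iq} then says that $w\in L^q_{\rm loc}$, which is \eqref{q-alp}. \qed

\subsection{The retarded endpoint estimate}

From now on $H=H^{\rm F}$ and $q=q_e$. We write
\[
\Gamma F(t)=\int_{-\infty}^tU(t-s)F(s)\,ds .
\]
The Christ--Kiselev lemma does not apply when $p=2$. The next proposition replaces it. It does not require the family to have full rank in $\C^d$, so it applies to $H_J$ as well as to $H$.

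\begin{proposition}\label{prop:ret}
Let $d\ge2$, let $\Lambda$ have compact resolvent, and assume that \eqref{est:hom} holds at the endpoint. Then
\begin{equation}\label{eq:ret}
\|\Gamma B^*G\|_{L^2L^q}\lesssim\|G\|_{L^2L^2}.
\end{equation}
The same estimate holds for the integral over $s>t$.
\end{proposition}

The proof uses two decompositions.

$\bullet$ \emph{Frequency decomposition.} Let $\varphi\in C_c^\infty(1/2,2)$ satisfy $\sum_{\lambda\in2^\Z}\varphi(\cdot/\lambda)=1$ on $(0,\infty)$. For dyadic $\lambda>0$ and $\sigma\ge1$ put
\[
\Pi_{\lambda,\sigma}=\varphi(\sqrt K/\lambda)\,\varphi(\Lambda/\sigma).
\]
By the diamagnetic inequality, the heat kernels of $K$ on $\C^d$ and of $\Lambda^2$ on $\Sp$ have Gaussian upper bounds. Such operators satisfy the Mikhlin--H\"ormander multiplier theorem in $L^\varrho$ for $1<\varrho<\infty$ \cite{DOS}. Khintchine's inequality and duality then give the square function inequality for each of them, as in \cite[\S4.2]{CDYZ2}. We apply the two inequalities successively, together with Minkowski's inequality, and obtain
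\begin{equation}\label{eq:LP}
\|u\|_{L^q}^2\lesssim\sum_{\lambda,\sigma}\|\Pi_{\lambda,\sigma}u\|_{L^q}^2,\qquad u\in L^2(\C^N).
\end{equation}

$\bullet$ \emph{Outgoing and incoming parts.} Let $\mathbf D=-i(r\partial_r+d)$ be the generator of dilations in $z$, and set
\[
P_\pm=m_\pm(\mathbf D),\qquad m_\pm(\xi)=(1+e^{\mp\xi})^{-1}.
\]
Then $P_++P_-=I$. These operators are bounded on $L^q(\C^N)$. Indeed, the isometry $u\mapsto e^{2dy/q}u(e^y\omega,z')$ turns them into the Fourier multipliers $m_\pm(\xi-id/N)$ in the variable $y\in\R$. As $d/N\le1<\pi$, these satisfy Mikhlin's condition.

Let $\one_R$ denote the indicator function of $R\le r<2R$.

\begin{lemma}[Fixed-shell estimates]\label{lem:shell}
Let $R>0$, $\sigma\ge1$ and $\theta=R/\sigma$. As operators on $\C^d$,
\begin{align}
\|\Pi_{1,\sigma}B^*\one_R\|_{L^2\to L^2}&\lesssim\sigma^{1/2}R^{-1}\min\{1,\theta^2\},\label{eq:near}\\
\|P_\mp e^{\mp itK}\Pi_{1,\sigma}B^*\one_R\|_{L^2\to L^q}&\lesssim\sigma^{1/2}\min\{R,1\}\,t^{-3},\qquad t\ge8\max\{R,1\}.\label{eq:far}
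\end{align}
\end{lemma}

\begin{proof}
Only modes of order $\nu\in(\sigma/2,2\sigma)$ occur, and $\nu\ge1$.

For \eqref{eq:near} it is enough to consider $\theta\le1/(8e)$. Since $|J_\nu(y)|\le(ey/2\nu)^\nu$, the Hilbert--Schmidt norm of $\varphi\Ha_\nu\one_R$ on $L^2(r\,dr)$ is at most
\[
CR(4e\theta)^\nu\lesssim\sigma2^{-\nu}\theta^2\lesssim\theta^2 .
\]
This proves \eqref{eq:near}.

In \eqref{eq:far} we take the upper signs; the lower ones follow by complex conjugation of the radial functions. Since $q\le2d/(d-1)$, the diamagnetic and Sobolev inequalities give
\[
\|u\|_{L^q(\C^d)}\lesssim\|u\|_{L^2}+\|K^{1/2}u\|_{L^2}.
\]
We may therefore work in $L^2$, one mode at a time. On the radial functions $h$ of Lemma~\ref{lem:radial}, $\mathbf D$ is diagonalized by the Mellin transform $\int_0^\infty h(r)r^{-i\xi}dr$, and $\Ha_\nu\mathbf D=-\mathbf D\Ha_\nu$. For $g\in L^2$ compactly supported in $(0,\infty)$ and $j=0,1$, it follows that
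\begin{equation}\label{eq:mellin}
\|K^{j/2}P_-\Ha_\nu g\|_{L^2(r\,dr)}^2=\frac1{2\pi}\int_\R|m_-(\xi-ij)|^2\Bigl|\int_0^\infty g(\rho)\rho^{j+i\xi}d\rho\Bigr|^2d\xi .
\end{equation}
Note that $|m_-(\xi-ij)|\le\min\{1,e^{-\xi}\}$.

We apply \eqref{eq:mellin} with $g=\nu^{1/2}e^{-it\rho^2}\varphi(\rho)\Ha_\nu(r^{-1}\one_Rh)$. The inner integral is then
\[
\nu^{1/2}\int_R^{2R}I(\xi,r)h(r)\,dr,\qquad I(\xi,r)=\int_0^\infty e^{-it\rho^2}\rho^{j+i\xi}\varphi(\rho)J_\nu(r\rho)\,d\rho .
\]
Clearly $|I|\lesssim\min\{r,1\}$. We claim that, uniformly in $\nu\ge1$,
\begin{equation}\label{eq:nonstat}
|I(\xi,r)|\lesssim\min\{r,1\}(t+|\xi|)^{-4}\qquad\text{if }\xi\le t/4,\quad r\le t/4 .
\end{equation}
In this region, for $1/2\le\rho\le2$ and $|y|\le1$, the phase $-t\rho^2+\xi\log\rho+yr\rho$ has first derivative of size at least $c(t+|\xi|)$. Its higher derivatives are $O(t+|\xi|)$.

If $r\le1$, the power series of $J_\nu$ shows that each $\rho$-derivative of $J_\nu(r\rho)$ is $O(r)$, uniformly in $\nu\ge1$. Four integrations by parts, with $y=0$, give \eqref{eq:nonstat}.

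If $r\ge1$, we insert Schl\"afli's formula \cite[\S6.2]{Watson},
\[
J_\nu(r\rho)=\frac1\pi\int_0^\pi\cos(\nu\tau-r\rho\sin\tau)\,d\tau-\frac{\sin\nu\pi}\pi\int_0^\infty e^{-r\rho\sinh\tau-\nu\tau}d\tau .
\]
The first term produces the above phases with $y=\pm\sin\tau$. Each $\rho$-derivative of the second term is uniformly bounded for $\rho\ge1/2$. So \eqref{eq:nonstat} follows again by integration by parts.

By Cauchy--Schwarz in $r$, the right side of \eqref{eq:mellin} is at most
\[
C\sigma\min\{R,1\}^2\,(t^{-7}+e^{-t/2})\,\|h\|_{L^2(r\,dr)}^2 ,
\]
and \eqref{eq:far} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ret}]
By density we may assume that $G$ has compact support in $t$ and in $r\in(0,\infty)$, and involves finitely many modes. Put $g=\int_\R U(-s)B^*G(s)\,ds$, so that $\|g\|_{L^2}\lesssim\|G\|_{L^2L^2}$. Since $P_++P_-=I$,
\begin{equation}\label{eq:split}
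\Pi_{\lambda,\sigma}\Gamma B^*G=P_+U(t)\Pi_{\lambda,\sigma}g+E^-_{\lambda,\sigma}G-E^+_{\lambda,\sigma}G,
\end{equation}
where
\[
E^\mp_{\lambda,\sigma}G(t)=\int_{\pm(t-s)>0}P_\mp U(t-s)\Pi_{\lambda,\sigma}B^*G(s)\,ds .
\]
By the endpoint case of \eqref{est:hom} and almost orthogonality, the squared $L^2L^q$ norms of the first terms in \eqref{eq:split} sum to $O(\|g\|_{L^2}^2)$.

For the other terms we prove that
\begin{equation}\label{eq:block}
\|E^\mp_{\lambda,\sigma}\one_RG\|_{L^2L^q}\lesssim\min\{\theta,\theta^{-1/2}\}\|G\|_{L^2L^2},\qquad\theta=\lambda R/\sigma .
\end{equation}
By scaling we may take $\lambda=1$. We treat $E^-$, the other case being identical. Put $T=8\max\{R,\sigma\}$.

\smallskip\noindent
\emph{1). The range $0<t-s<T$.} Divide the $s$-axis into intervals $I$ of length $T$. We use Minkowski's inequality, the boundedness of $P_-$ on $L^q$, and \eqref{est:hom}. The contribution of $s\in I$ then has $L^2L^q$ norm at most
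\[
C\|\Pi_{1,\sigma}B^*\one_RG\|_{L^1(I;L^2)}\le CT^{1/2}\|\Pi_{1,\sigma}B^*\one_RG\|_{L^2(I;L^2)} .
\]
The supports in $t$ of these contributions have bounded overlap. By \eqref{eq:near}, the operator norm of this part is at most
\[
CT^{1/2}\sigma^{1/2}R^{-1}\min\{1,\theta^2\}\simeq\min\{\theta,\theta^{-1/2}\}.
\]

\smallskip\noindent
\emph{2). The range $t-s\ge T$.} For any time interval $I$ of unit length,
\begin{equation}\label{eq:free}
\|e^{it\Delta'}f\|_{L^2(I;L^q_{z'}L^2_z)}\lesssim\|f\|_{L^2}.
\end{equation}
This is trivial if $d=N$. Otherwise it follows from Minkowski's and H\"older's inequalities and the free Strichartz estimate in $\C^{N-d}$, whose time exponent is $2N/(N-d)>2$.

Split the range into the strips $T+k\le t-s<T+k+1$, $k\ge0$. On each strip we repeat the argument of Step 1 with unit intervals, using \eqref{eq:far} in the variable $z$ and then \eqref{eq:free}. The total operator norm is at most
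\[
C\sigma^{1/2}\min\{R,1\}\sum_{k\ge0}(T+k)^{-3}\lesssim\sigma^{1/2}\min\{R,1\}\,T^{-2}\lesssim\min\{\theta,\theta^{-1/2}\}.
\]
This proves \eqref{eq:block}.

\smallskip
On the right of \eqref{eq:block} we may replace $G$ by $G_{\sigma,R}=\one_R\one_{(\sigma/2,2\sigma)}(\Lambda)G$. Schur's test in the dyadic variables $\lambda$ and $R$ gives
\[
\sum_{\lambda,\sigma}\|E^\mp_{\lambda,\sigma}G\|_{L^2L^q}^2\lesssim\sum_{\sigma,R}\|G_{\sigma,R}\|_{L^2L^2}^2\lesssim\|G\|_{L^2L^2}^2 .
\]
Together with \eqref{eq:LP} and \eqref{eq:split}, this proves \eqref{eq:ret}. The integral over $s>t$ equals $U(t)g-\Gamma B^*G$, so it satisfies the same bound.
\end{proof}

\subsection{The Friedrichs extension: proof of Theorem \ref{thm:F}}

We prove by induction on the rank that
\begin{equation}\label{eq:endpoints}
\|U(t)f\|_{L^2L^q}\lesssim\|f\|_{L^2},\qquad\|\Gamma F\|_{L^2L^q}\lesssim\|F\|_{L^2L^{q'}},\qquad q=q_e .
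\end{equation}
For rank at most one this was shown in Subsection~\ref{sub:non}. Let $d\ge2$ and $(a,J)=(a_i,J_i)$. Recall that $P_\perp=I$, and that the assumptions of Lemma~\ref{lem:discrete} have already been verified.

By induction, Proposition~\ref{prop:ret} applies to $H_J$. Inserting it in \eqref{eq:duh} and using \eqref{eq:smooth}, we get $\|aU(t)f\|_{L^2L^q}\lesssim\|f\|_{L^2}$. By \eqref{eq:cover}, the first estimate in \eqref{eq:endpoints} follows.

Now Proposition~\ref{prop:ret} applies to $H$ itself. The adjoint of its estimate for the integral over $s>t$ is
\begin{equation}\label{eq:adj}
\|B\Gamma F\|_{L^2L^2}\lesssim\|F\|_{L^2L^{q'}} .
\end{equation}
Let $F\in L^1L^2\cap L^2L^{q'}$. We write \eqref{eq:duh} with initial time $s$ and datum $F(s)$, and integrate over $s<t$. This gives
\[
a\Gamma F=\Gamma_J(aF)+i\,\Gamma_JB_J^*\bigl(\mathcal CB\Gamma F\bigr).
\]
The first term is controlled by the inductive hypothesis. The second is controlled by \eqref{eq:ret} for $H_J$ and by \eqref{eq:adj}. With \eqref{eq:cover}, this completes the proof of \eqref{eq:endpoints}.

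Estimate \eqref{est:hom} is now proved for all admissible pairs. The case $p=\tilde p=2$ of \eqref{est:inh} follows from \eqref{eq:endpoints} and its adjoint. In all other cases $p>\tilde p'$, and \eqref{est:inh} follows from \eqref{est:hom}, its dual and the Christ--Kiselev lemma.

Finally we deduce \eqref{est:res} by an argument of Duyckaerts; see \cite{BM}. For $\operatorname{Im}\zeta>0$ and $f\in L^2\cap L^{q'}$, take $F(s)=\one_{s<0}\,e^{-i\zeta s}f$. Then
\[
\Gamma F(t)=-ie^{-i\zeta t}(H-\zeta)^{-1}f,\qquad t<0 .
\]
We insert this in \eqref{eq:endpoints} and cancel the factor $\|e^{-i\zeta t}\|_{L^2(-\infty,0)}$ from both sides. This gives \eqref{est:res} in the upper half plane, and the lower half plane follows by duality. \qed

\end{document}
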